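\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\begin{document}

\title{Groupoid Quantales: a setting without points or distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend to a pointfree setting the correspondence of Palmigiano and Re between quantales and non \'etale groupoids. The quantales of the new correspondence are defined by three first order axioms, and include both the spatial SGF-quantales and Resende's inverse quantal frames. We then drop every separation condition on the groupoids and characterize all the quantales that arise. For set groupoids the characterization is first order. For localic groupoids we prove that no first order characterization exists.

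\vspace{2pt}\noindent\textsl{Keywords}: unital involutive quantale, localic groupoid, non \'etale groupoid, relational representation.

\vspace{2pt}\noindent\textsl{2020 Mathematics Subject Classification}: 06F07, 06D22, 20L05, 22A22, 03G15, 03E15.
\end{abstract}

\section{Introduction}

Two local bisections of a non \'etale groupoid may agree on a set that is not open. The unions of bisection images then still form a quantale, but this quantale need not be distributive. Palmigiano and Re \cite{PR11} showed that it determines the groupoid, provided that the space of units is sober and any two of the chosen bisections agree on a union of locally closed sets. They identified the quantales so obtained as the \emph{spatial SGF-quantales}. Both their spatiality axioms and their construction depend on prime elements. A pointfree version is announced in \cite{PR11}, but to our knowledge it has not appeared. Resende's correspondence \cite{Re07} between localic \'etale groupoids and inverse quantal frames needs no points, and neither does its non unital extension \cite{PrRe12}, but both apply only to frames.

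In this paper we prove a bijective correspondence which needs neither points nor distributivity, and which contains those of \cite{PR11} and \cite{Re07} (Theorem \ref{thm:main}). Its quantales are generated by their partial units, and satisfy a weak form of meet-continuity together with the inequality
$$(a\vee d)\wedge(b\vee d)\wedge(c\vee d)\leq ab^*c\vee d.$$
The correspondence is more general than that of \cite{PR11} even for finite groupoids. In the spatial case, the arrows of the groupoid turn out to be just the meet-irreducible elements of the quantale (Theorem \ref{thm:spatial}). In general, the locale of arrows is built from the lattice order alone, by extending to non distributive lattices Funayama's embedding of a frame into a complete Boolean algebra \cite{Fu59}; see \cite{BRSW25,BH26} for recent treatments of that embedding.

A groupoid can be recovered from its quantale only under some separation condition, and ours is called \emph{tightness}. It is natural to ask for axioms describing all groupoid quantales, tight or not. Theorem \ref{thm:all} gives exact criteria, a first order one for set groupoids and a higher order one for localic groupoids. Theorem \ref{thm:nonelem} shows that the latter cannot be replaced by any set of first order axioms, even for countable SGF-quantales.

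These results also bear on representability by binary relations, in the tradition of \cite{JT52}. Spatial SGF-quantales are representable \cite{PR13}. We determine exactly which quantales generated by partial units are; in the finite case the criterion is the inequality above. Our general criteria use sets closed under the operation $fg^*k$. These are the atlases of inverse semigroup theory, which are used to construct groupoids in \cite{LMS11,BS18,Bi20}. The higher order criterion is in the spirit of the games of \cite{HH97}, where complete representability of relation algebras is shown, by a different method, not to be elementary.

Section 2 collects the background, and Section 3 introduces the groupoids. Section 4 gives the axioms and constructs the locale of arrows, and Section 5 constructs the multiplication. The correspondence is proved in Section 6. Section 7 treats arbitrary groupoid quantales. Section 8 recovers the correspondences of \cite{Re07} and \cite{PR11}, and Section 9 contains examples.

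\section{Preliminaries}

\subsection{Quantales and groupoids}

All quantales are unital and involutive, with unit $e$, bottom $0$ and top $1$. Homomorphisms preserve arbitrary joins, product, involution and $e$; they need not preserve meets or $1$. An \emph{embedding} is an injective homomorphism. A \emph{partial unit} of $\Q$ is an element $f$ with $ff^*\leq e$ and $f^*f\leq e$. The set $\ii(\Q)$ of partial units is a down-set which contains $e$ and is closed under product and involution. We write $\Q_e={\downarrow}e$. A quantale is \emph{strongly Gelfand} (SG) if $a\leq aa^*a$ for all $a$.

A groupoid $\g$ has arrows $G_1$, units $G_0$, and domain and range maps $\dd,\rr$. The product $xy$ is defined when $\rr(x)=\dd(y)$. For a set groupoid, $\p(G_1)$ is an SG quantale under the pointwise operations, and its partial units are the sets on which $\dd$ and $\rr$ are injective. The Cayley map $a\mapsto\{(x,xy)\mid y\in a\}$ embeds it into the quantale of binary relations on $G_1$ (cf.\ \cite{JT52}). For a localic \'etale groupoid, the frame of opens of $G_1$ is a quantale $\oo(\g)$.

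\begin{fact}\label{fact}
\begin{enumerate}
\item \cite{Re07} The assignment $\g\mapsto\oo(\g)$ is a bijection, up to isomorphism, from localic \'etale groupoids to inverse quantal frames. Isomorphisms of groupoids correspond to isomorphisms of quantales.
\item \cite[Section 5]{Re18} A quantale is an inverse quantal frame iff it is a frame, it is SG, and $1$ is a join of partial units.
\end{enumerate}
\end{fact}

\noindent The points of a localic \'etale groupoid $\g$ form a set groupoid, and sending an open to its set of points is a homomorphism of quantales. Indeed, $ab$ is the image of $a\times_{G_0}b$ under the multiplication, which is a local homeomorphism, so every point of $ab$ lifts.

For a subset $\s$ of a frame, let $\langle\s\rangle$ be the set of all joins of nonempty finite meets of elements of $\s$.

\begin{lemma}\label{lem:frames}
Let $R$ be an SG quantale which is a frame.
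\begin{enumerate}
\item $x\wedge y\wedge z\leq xy^*z$ for all $x,y,z\in R$.
\item $(\bigwedge_if_i)(\bigwedge_jg_j)=\bigwedge_{i,j}f_ig_j$ for nonempty finite families of partial units.
\item If $\s\subseteq\ii(R)$ contains $e$ and is closed under product and involution, then $\langle\s\rangle$ is a subquantale of $R$ and an inverse quantal frame.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Apply SG to $x\wedge y\wedge z$.\\
2. Let $s,f,g\in\ii(R)$ and $t=sf\wedge sg$. Then $t\leq(sf)(sf)^*t\leq ss^*t$ and $s^*t\leq f\wedge g$. Hence $sf\wedge sg=s(f\wedge g)$. The involution gives the same law on the right, and the formula follows by induction.\\
3. The set $\langle\s\rangle$ is closed under joins, binary meets and involution, and by item 2 under products. Its top is $\bigvee\s$, so Fact \ref{fact}.2 applies.
\end{proof}

\subsection{Regular down-sets}

Let $P$ be a preordered set. The \emph{regularization} of a down-set $D$ is the set of those $p$ such that every $q\leq p$ has some element of $D$ below it. The fixed points of regularization form a complete Boolean algebra $RO(P)$, and regularization is a frame homomorphism from the frame of down-sets onto $RO(P)$.

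\section{Groupoids with a base and their quantales}

\begin{definition}
A \emph{base} of a quantale $R$ is a set $\s\subseteq\ii(R)$ such that:\\
B1. $\s$ contains $e$ and is closed under product and involution;\\
B2. if $f_i\in\s$, and $f_if_j^*\leq e$ and $f_i^*f_j\leq e$ for all $i,j\in I$, then $\bigvee_{i\in I}f_i\in\s$;\\
B3. $\bigvee\s=1$.\\
A \emph{set pair} $(\g,\s)$ consists of a set groupoid and a base of $\p(G_1)$. A \emph{localic pair} $(\g,\s)$ consists of a localic \'etale groupoid and a base of $\oo(\g)$ with $\langle\s\rangle=\oo(\g)$. In both cases, the \emph{groupoid quantale} $\Q(\g,\s)$ consists of all joins of elements of $\s$.
\end{definition}

\noindent By B2, $\ii(\Q(\g,\s))=\s$. An isomorphism of pairs is an isomorphism of groupoids that carries one base onto the other.

In a set pair, $\Q(\g,\s)_e$ is a topology on $G_0$, and the members of $\s$ are bisection images for it. So set pairs are the groupoids with a selection base of \cite{PR11}, with two of the requirements made there omitted: that $G_0$ be sober, and

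\smallskip\noindent
SB4. The set of units over which two members of $\s$ agree is a union of locally closed sets.
\smallskip

By Lemma \ref{lem:frames}.3, every set pair gives a localic pair with the same quantale, whose frame is the topology $\langle\s\rangle$ on $G_1$. This auxiliary \'etale topology is already mentioned in \cite[Section 3]{PR11}. Thus the word ``\'etale'' in the definition of localic pair excludes no set pair. The non \'etale character of a pair lies in the gap between $\Q(\g,\s)$ and $\langle\s\rangle$.

Different pairs may have the same quantale. For instance, add an isolated unit $z$ to the group $\{1,g\}$ and take $\s=\{\varnothing,\{1,z\},\{g,z\}\}$. The quantale is still $\p(\{1,g\})$. The next definition excludes such redundant arrows. An element $m\neq1$ of a lattice is \emph{irreducible} if it is not the meet of two strictly larger elements.

\begin{definition}
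1. A localic pair is \emph{tight} if every frame homomorphism out of $\oo(\g)$ that is injective on $\Q(\g,\s)$ is injective.\\
2. For an arrow $x$ of a set pair, let $m_x$ be the largest element of $\Q(\g,\s)$ not containing $x$. The pair is \emph{sober} if $x\mapsto m_x$ is a bijection from $G_1$ onto the set of irreducible elements of $\Q(\g,\s)$.
\end{definition}

\noindent Tightness says that no proper sublocale of $G_1$ suffices to tell apart the elements of $\Q(\g,\s)$.

\section{H-quantales and their envelopes}

For a nonempty finite subset $A$ and an element $d$ of a complete lattice, write
$$A\vdash d\quad\text{iff}\quad\bigwedge_{a\in A}(a\vee t)=t\ \text{ for every }t\geq d.$$
In a distributive lattice this means $\bigwedge A\leq d$. In the quantale of a tight pair it will mean that the intersection of $A$, which may lie outside the quantale, is contained in $d$.

\begin{definition}
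An \emph{H-quantale}\footnote{After the heap operation $ab^*c$.} is a quantale $\Q$ such that:\\
HQ1. every element of $\Q$ is a join of partial units;\\
HQ2. $(a\vee d)\wedge(b\vee d)\wedge(c\vee d)\leq ab^*c\vee d$ for all $a,b,c,d\in\Q$;\\
HQ3. if $\{a,b_i\}\vdash d$ for every $i\in I$, then $\{a,\bigvee_{i\in I}b_i\}\vdash d$.
\end{definition}

\noindent HQ1 is the axiom SGF1 of \cite{PR11}. HQ2 implies SG, and is equivalent to the condition that $\{a,b,c\}\vdash ab^*c$ for all $a,b,c$. All three axioms are first order properties of a quantale. Indeed, HQ1 says that $a\nleq b$ implies $f\leq a$ and $f\nleq b$ for some partial unit $f$, and HQ3 says that for all $a,d$ there is a largest $b$ with $\{a,b\}\vdash d$.

\begin{lemma}\label{lem:meetcont}
HQ3 holds in every complete lattice that is meet-continuous, i.e.\ in which binary meets distribute over directed joins.
\end{lemma}
\begin{proof}
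The set of those $b$ with $\{a,b\}\vdash d$ contains $0$ and is closed under directed joins. If it contains $b$ and $b'$, then for $t\geq d$,
$$(a\vee t)\wedge(b\vee b'\vee t)\leq(a\vee b'\vee t)\wedge(b\vee b'\vee t)=b'\vee t.$$
So the left side is below $(a\vee t)\wedge(b'\vee t)=t$, and the set contains $b\vee b'$.
\end{proof}

\subsection{The envelope of a complete lattice}

\begin{definition}
An \emph{envelope} of a complete lattice $L$ is an injective join-preserving map $\alpha:L\to F$ into a frame, such that $\langle\alpha[L]\rangle=F$ and\\
T. every frame homomorphism out of $F$ that is injective on $\alpha[L]$ is injective.
\end{definition}

\noindent So a localic pair is tight iff the inclusion $\Q(\g,\s)\to\oo(\g)$ is an envelope. Given $\alpha$ and a nonempty finite $A\subseteq L$, we write $\widehat A=\bigwedge\alpha[A]$.

\begin{lemma}\label{lem:env}
Let $\alpha:L\to F$ be an injective join-preserving map into a frame.
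\begin{enumerate}
\item If $\widehat A\leq\alpha(d)$, then $A\vdash d$.
\item Condition T holds iff, whenever $u\nleq w$ in $F$, there are $a\nleq b$ in $L$ with
\begin{equation}\label{eq:T}
\alpha(a)\leq\alpha(b)\vee u\quad\text{and}\quad\alpha(a)\wedge w\leq\alpha(b).
\end{equation}
\item If T holds, so does the converse of item 1.
\item If $F$ is Boolean and each of its nonzero elements is above a nonzero element $\alpha(a)\wedge\neg\alpha(b)$, then $\alpha:L\to\langle\alpha[L]\rangle$ is an envelope.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\alpha$ reflects the order.\\
1. If $t\geq d$, then $\alpha(\bigwedge_{a\in A}(a\vee t))\leq\widehat A\vee\alpha(t)=\alpha(t)$.\\
2. Assume T and let $u\nleq w$. The frame homomorphism $x\mapsto(x\vee u,x\wedge w)$ into ${\uparrow}u\times{\downarrow}w$ identifies $u$ with $u\wedge w$. So it identifies some $\alpha(a)$ and $\alpha(b)$ with $a\nleq b$, and (\ref{eq:T}) follows. Conversely, let a frame homomorphism $\varphi$ satisfy $\varphi(u)=\varphi(w)$ with $u\nleq w$. Then (\ref{eq:T}) gives $\varphi\alpha(a)\leq\varphi\alpha(b)$, so $\varphi$ identifies $\alpha(a\vee b)$ with $\alpha(b)$.\\
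3. Let $\widehat A\nleq\alpha(d)$. By item 2 there are $c\nleq b$ such that $c\leq b\vee a$ for all $a\in A$ and $\alpha(c)\wedge\alpha(d)\leq\alpha(b)$. By distributivity of $F$, $c\nleq b\vee d$. So $t=b\vee d$ shows that $A\nvdash d$.\\
4. If $u\nleq w$, choose $a\nleq b$ with $\alpha(a)\wedge\neg\alpha(b)\leq u\wedge\neg w$. Then (\ref{eq:T}) holds.
\end{proof}

\begin{theorem}\label{thm:env}
1. A complete lattice has an envelope iff it satisfies HQ3.\\
2. An isomorphism of complete lattices extends uniquely to an isomorphism between any given envelopes of them.
\end{theorem}
\begin{proof}
1. In an envelope, $\{a,b\}\vdash d$ iff $\alpha(a)\wedge\alpha(b)\leq\alpha(d)$, so HQ3 follows from the frame law. Conversely, let $L$ satisfy HQ3. Preorder $P=\{(c,d)\in L^2\mid c\nleq d\}$ by
$$(c',d')\preceq(c,d)\quad\text{iff}\quad d\leq d'\ \text{ and }\ c'\leq c\vee d'.$$
One may think of $(c,d)$ as the difference of $c$ and $d$. Put
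$$\alpha(a)=\{(c,d)\in P\mid c\leq a\vee d\}.$$
This is a down-set. It is regular: if $c\nleq a\vee d$, then $(c,a\vee d)\preceq(c,d)$, and nothing below $(c,a\vee d)$ is in $\alpha(a)$. So $\alpha$ is a monotone map $L\to RO(P)$. It reflects the order, since $a\nleq b$ gives $(a,b)\in\alpha(a)\setminus\alpha(b)$.

Let $(c,d)\in\alpha(\bigvee_ia_i)$. Then $\{c,\bigvee_ia_i\}\nvdash d$, as $t=d$ shows. By HQ3 there are $i$ and $t\geq d$ such that $c'=(c\vee t)\wedge(a_i\vee t)\nleq t$. Then $(c',t)\preceq(c,d)$ and $(c',t)\in\alpha(a_i)$. Hence $\alpha$ preserves joins.

Let $U\in RO(P)$ contain $(c,d)$, and let $D$ be the nonzero element $\alpha(c)\wedge\neg\alpha(d)$. If $(c',d')\in D$, then $c'\leq c\vee d'$ and $c'\nleq d\vee d'$. So $(c',d\vee d')$ is an element of $P$ below both $(c',d')$ and $(c,d)$. Since $U$ is regular, $D\subseteq U$. Now Lemma \ref{lem:env}.4 applies.

\noindent 2. In any envelope, Lemma \ref{lem:env} shows that $\widehat A\nleq\bigvee_j\widehat{A_j}$ iff there are $c\nleq d$ such that
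$$c\leq d\vee a\ \text{ for all }a\in A,\qquad A_j\cup\{c\}\vdash d\ \text{ for all }j.$$
This condition refers only to $L$. Every element of the envelope has the form $\bigvee_j\widehat{A_j}$, so the statement follows.
\end{proof}

\section{Valuations and their groupoids}

Throughout this section, $\Q$ is a quantale satisfying HQ1.

\begin{definition}
A \emph{valuation} of $\Q$ is a join-preserving map $\alpha:\Q\to F$ into a frame, such that $\alpha(1)=1$ and
$$\alpha(a)\wedge\alpha(b)\wedge\alpha(c)\leq\alpha(ab^*c)\quad\text{for all }a,b,c\in\Q.$$
It is \emph{invariant} if for all $f,g\in\ii(\Q)$ there is a map $\tau_{f,g}:F\to F$ that preserves joins and binary meets and satisfies $\tau_{f,g}(\alpha(a))=\alpha(fag)$ for all $a$.
\end{definition}

\begin{lemma}\label{lem:val}
Let $\alpha$ be a valuation, and put $\varepsilon(a)=\bigvee_{l\in\ii(\Q)}\alpha(l)\wedge\alpha(al)$. For all $a,b\in\Q$, $h\in\Q_e$ and $k\in\ii(\Q)$,
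\begin{enumerate}
\item $\alpha(ha)=\alpha(h1)\wedge\alpha(a)$;
\item $\alpha(k)\wedge\varepsilon(a)=\alpha(k)\wedge\alpha(ak)$;
\item $\alpha(k)\wedge\varepsilon(ak^*)=\alpha(k)\wedge\alpha(a)$;
\item $\varepsilon$ preserves joins, $\varepsilon(a^*)=\varepsilon(a)$, and $\varepsilon(a)\wedge\varepsilon(b)\leq\varepsilon(ab)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of the first three items one inequality is obvious.\\
1. For $l\in\ii(\Q)$, $\alpha(hl)\wedge\alpha(a)\leq\alpha(hl(hl)^*a)\leq\alpha(ha)$. Take the join over $l$.\\
2. For $l\in\ii(\Q)$, $\alpha(al)\wedge\alpha(l)\wedge\alpha(k)\leq\alpha(all^*k)\leq\alpha(ak)$.\\
3. By item 2 the left side is $\alpha(k)\wedge\alpha(ak^*k)$, and $\alpha(a)\wedge\alpha(k)\leq\alpha(ak^*k)$.\\
4. Preservation of joins is clear. We have
$$\alpha(k)\wedge\alpha(ak)\leq\alpha(k(ak)^*k)\leq\alpha(a^*k),\qquad
\alpha(ak)\wedge\alpha(k)\wedge\alpha(bk)\leq\alpha(abk).$$
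Since $\bigvee_k\alpha(k)=1$, the other claims follow from item 2.
\end{proof}

\noindent To construct the product, we represent $\Q$ by relations on a frame-valued set in the sense of \cite{FS79}.

\begin{prop}\label{prop:ext}
Let $\alpha:\Q\to F$ be an invariant valuation with $\langle\alpha[\Q]\rangle=F$. Then the frame $F$ can be made into an inverse quantal frame so that $\alpha$ is a homomorphism. If $\alpha$ is injective, then $F$ and $\alpha[\ii(\Q)]$ define a localic pair whose quantale is isomorphic to $\Q$.
\end{prop}
\begin{proof}
Consider the matrices $X:\ii(\Q)\times\ii(\Q)\to F$, with the pointwise order, with transposition as involution, and with $(XY)(f,g)=\bigvee_kX(f,k)\wedge Y(k,g)$. They form a frame and satisfy $X\leq XX^*X$. Put
$$\rho(a)(f,g)=\varepsilon(fag^*).$$
By Lemma \ref{lem:val}.4, $\rho$ preserves joins and involution, and $\rho(a)\rho(b)\leq\rho(ab)$. For the converse inequality, let $s\leq a$ and $t\leq b$ be partial units, and put $k=fs$ and $c=fstg^*$. Then $\varepsilon(c)\leq\rho(b)(k,g)$ and
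$$\varepsilon(c)\leq\varepsilon(cc^*)\leq\varepsilon(kk^*)\leq\varepsilon(fak^*)=\rho(a)(f,k).$$
Taking the join over $s$ and $t$ gives $\rho(ab)\leq\rho(a)\rho(b)$.

Let $E=\rho(e)$, a symmetric idempotent, and let $R'=\{X\mid EX=X=XE\}$. This is a quantale with unit $E$, and $\rho:\Q\to R'$ is a homomorphism. If $X\in R'$, then $X(f,g)\leq\bigvee_kE(f,k)\leq E(f,f)$. So for $X,Y\in R'$ we get $X\wedge Y\leq E(X\wedge Y)\leq EX\wedge EY=X\wedge Y$, and likewise on the right. Hence $R'$ is closed under binary meets, and is a frame. By Lemma \ref{lem:frames}.3, $R=\langle\rho[\ii(\Q)]\rangle=\langle\rho[\Q]\rangle$ is an inverse quantal frame.

Define a join-preserving map $\pi:R\to F$ by $\pi(X)=\bigvee_k\alpha(k)\wedge X(e,k)$. By Lemma \ref{lem:val}.3,
$$\pi(\rho(a_1)\wedge\dots\wedge\rho(a_n))=\alpha(a_1)\wedge\dots\wedge\alpha(a_n).$$
So $\pi$ is a surjective frame homomorphism with $\pi\rho=\alpha$. Moreover, for $X\in R$ and $f,g,k\in\ii(\Q)$,
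$$\alpha(k)\wedge X(f,g)=\alpha(k)\wedge\tau_{f,g^*k}(\pi(X)).$$
Indeed, for $X=\rho(a)$ this is Lemma \ref{lem:val}.2, and both sides preserve joins and binary meets in $X$. Taking the join over $k$ shows that $\pi(X)$ determines $X$. So $\pi$ is an isomorphism, along which we transport the structure of $R$. The last statement follows from Fact \ref{fact}.1, since $\ii(\Q)$ is a base of $\Q$.
\end{proof}

\subsection{The groupoid of ternary primes}

An element $m\neq1$ of $\Q$ is a \emph{ternary prime} if $ab^*c\leq m$ implies that one of $a,b,c$ is below $m$. Ternary primes correspond to valuations $\alpha:\Q\to\{0,1\}$, by the rule that $\alpha(a)=0$ iff $a\leq m$.

\begin{cor}\label{cor:univ}
1. If $\Q$ has an injective valuation, then it is isomorphic to the quantale of a localic pair.\\
2. The ternary primes of $\Q$ are the arrows of a set groupoid, for which $\beta(a)=\{m\mid a\nleq m\}$ defines a homomorphism into the powerset quantale.
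\end{cor}
\begin{proof}
Let $U$ be the frame presented by generators $\eta(a)$, for $a\in\Q$, and by the relations which say that $\eta$ is a valuation. For partial units $f,g$ we have $(fag)(fbg)^*(fcg)\leq f(ab^*c)g$. So $a\mapsto\eta(fag)$ is a valuation into the frame ${\downarrow}\eta(f1g)$, and therefore extends to $U$. Thus $\eta$ is invariant, and Proposition \ref{prop:ext} applies. Every valuation factors through $\eta$, which gives item 1. The points of $U$ are the ternary primes, which gives item 2.
\end{proof}

\section{H-quantales are groupoid quantales}

\subsection{The correspondence}

\begin{prop}\label{prop:inv}
The envelope $\alpha:\Q\to F$ of an H-quantale is an invariant valuation.
\end{prop}
\begin{proof}
By HQ2 and Lemma \ref{lem:env}.3, $\alpha$ is a valuation.

\noindent\emph{Claim.} For $h\in\Q_e$, the restriction ${\downarrow}h1\to{\downarrow}\alpha(h1)$ of $\alpha$ is an envelope.

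\noindent Its image generates ${\downarrow}\alpha(h1)$, by Lemma \ref{lem:val}.1. Let $u\nleq w$ in ${\downarrow}\alpha(h1)$, and choose $a\nleq b$ satisfying (\ref{eq:T}). Taking meets with $\alpha(h1)$ shows that $ha$ and $hb$ satisfy (\ref{eq:T}) too. Also $ha\nleq hb$, because $\alpha(a)\leq\alpha(b)\vee(\alpha(a)\wedge u)\leq\alpha(b\vee ha)$. This proves the claim.

Let $f\in\ii(\Q)$, so that $f=ff^*f$. By Lemma \ref{lem:val}.1, $ha=a$ whenever $h\in\Q_e$ and $a\leq h1$. Hence $a\mapsto fa$ is a lattice isomorphism ${\downarrow}f^*f1\to{\downarrow}ff^*1$, with inverse $b\mapsto f^*b$. By the claim and Theorem \ref{thm:env}.2, it extends to an isomorphism $\theta:{\downarrow}\alpha(f^*f1)\to{\downarrow}\alpha(ff^*1)$. The map $\lambda_f(u)=\theta(u\wedge\alpha(f^*f1))$ preserves joins and binary meets, and sends $\alpha(a)$ to $\alpha(ff^*fa)=\alpha(fa)$. Again by Theorem \ref{thm:env}.2, the involution extends to an automorphism $\iota$ of $F$. Take $\tau_{f,g}=\lambda_f\,\iota\,\lambda_{g^*}\,\iota$.
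\end{proof}

\begin{theorem}\label{thm:main}
The assignment $(\g,\s)\mapsto\Q(\g,\s)$ is a bijection, up to isomorphism, from tight localic pairs to H-quantales. Every isomorphism between the quantales of two tight pairs is induced by a unique isomorphism of pairs.
\end{theorem}
\begin{proof}
The quantale of a tight pair satisfies HQ1 by definition, HQ2 by Lemmas \ref{lem:frames}.1 and \ref{lem:env}.1, and HQ3 by Theorem \ref{thm:env}.1. Conversely, an H-quantale $\Q$ has an envelope by Theorem \ref{thm:env}.1. Propositions \ref{prop:inv} and \ref{prop:ext} make it into a localic pair with quantale $\Q$, and this pair is tight by condition T.

Let $(\g,\s)$ and $(\g',\s')$ be tight. An isomorphism of their quantales preserves partial units, so it maps $\s$ onto $\s'$. By Theorem \ref{thm:env}.2 it extends uniquely to a frame isomorphism $\oo(\g)\to\oo(\g')$. The extension preserves the involution because $\s$ generates the frame, and it preserves the product by Lemma \ref{lem:frames}.2. Fact \ref{fact}.1 completes the proof.
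\end{proof}

\subsection{The spatial case}

\begin{theorem}\label{thm:spatial}
1. The assignment $(\g,\s)\mapsto\Q(\g,\s)$ is a bijection, up to isomorphism, from sober set pairs to the quantales which satisfy HQ1 and HQ2 and in which every element is a meet of irreducibles.\\
2. The localic pair given by a sober set pair is tight. In particular, the quantales of item 1 are H-quantales.
\end{theorem}
\begin{proof}
1. The quantale of a sober pair satisfies HQ1 and HQ2 as above, and $a=\bigwedge_{x\notin a}m_x$ for each of its elements $a$.

Conversely, let $\Q$ be as stated, and let $Y$ be its set of irreducibles. If $m\in Y$ and $ab^*c\leq m$, then $(a\vee m)\wedge(b\vee m)\wedge(c\vee m)=m$ by HQ2, so one of $a,b,c$ is below $m$. Thus $Y$ lies in the groupoid of Corollary \ref{cor:univ}.2. It is closed under inverses, since the inverse of $m$ is $m^*$.

Let $m\in Y$, and let $n$ be the groupoid product of an arbitrary arrow $y$ with $m$. Choose $f\in\ii(\Q)$ with $y\in\beta(f)$. As $\beta(f)$ is a partial unit, for all $a,c\in\Q$ we have
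$$a\leq n\iff f^*a\leq m,\qquad c\leq m\iff fc\leq n.$$
If $a,b>n$, then $c=(f^*a\vee m)\wedge(f^*b\vee m)\nleq m$, so $fc\nleq n$. But $fm\leq n$ gives $fc\leq a\wedge b$. Hence $n\in Y$. It follows that $Y$ is a union of connected components, so $a\mapsto\beta(a)\cap Y$ is a homomorphism $\Q\to\p(Y)$. It is injective by hypothesis. Together with the image of $\ii(\Q)$, the groupoid $Y$ is a sober pair with quantale $\Q$.

It remains to show that the quantale of a sober pair determines its multiplication. We claim that $z=xy$ iff there are $f,g\in\s$, with $x\in f$ and $y\in g$, such that for all $a\in\Q(\g,\s)$,
$$y\in a\iff z\in fa,\qquad x\in a\iff z\in ag.$$
Necessity is clear. For sufficiency, $a=1$ in the first equivalence gives $z=x'y'$ with $x'\in f$. Then $z\in fa$ iff $y'\in a$, so $m_{y'}=m_y$ and $y'=y$. Likewise, $z=xy''$ with $y''\in g$. Since $y$ and $y''$ lie in $g$ and have the same range, they are equal.

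\noindent 2. Let $u,w\in\langle\s\rangle$ and $x\in u\setminus w$. Choose $f_i\in\s$ with $x\in f_1\cap\dots\cap f_n\subseteq u$. Put $b=m_x$, and let $a$ be the meet of the elements $f_i\vee b$ in $\Q(\g,\s)$. Then $a\nleq b$ since $b$ is irreducible, and $a\subseteq b\cup u$. A finite intersection of members of $\s$ that omits $x$ is contained in $b$, so $w\subseteq b$. Thus (\ref{eq:T}) holds.
\end{proof}

\begin{cor}
Let $\Q$ satisfy HQ1.\\
1. If $\Q$ is meet-continuous, then it embeds into an inverse quantal frame iff it satisfies HQ2.\\
2. If $\Q$ is a continuous lattice, in particular if it is finite, then it embeds into the quantale of binary relations on some set iff it satisfies HQ2.
\end{cor}
\begin{proof}
HQ2 is necessary by Lemmas \ref{lem:frames}.1 and \ref{lem:env}.1. For sufficiency in item 1, use Lemma \ref{lem:meetcont} and Theorem \ref{thm:main}. In a continuous lattice every element is a meet of irreducibles \cite[Section I-3]{GHK03}, so Theorem \ref{thm:spatial} and the Cayley map give item 2.
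\end{proof}

\section{Arbitrary pairs and their quantales}

\subsection{Two criteria}

An \emph{atlas} of $\Q$ is a nonempty set of partial units closed under $(f,g,k)\mapsto fg^*k$.

\begin{definition}
A \emph{consistency family} for $d\in\Q$ is a set $\cc$ of atlases such that, whenever $f\in C\in\cc$:\\
CF1. $f\nleq d$;\\
CF2. if $X\subseteq\ii(\Q)$ and $f\leq\bigvee X$, then some $C'\in\cc$ contains $C$ and meets $X$.
\end{definition}

\begin{theorem}\label{thm:all}
Let $\Q$ satisfy HQ1.
\begin{enumerate}
\item The following are equivalent: (a) $\Q$ is isomorphic to the quantale of a set pair; (b) $\Q$ embeds into the quantale of binary relations on some set; (c) every element of $\Q$ is a meet of ternary primes.
\item The following are equivalent: (a) $\Q$ is isomorphic to the quantale of a localic pair; (b) $\Q$ embeds into an inverse quantal frame; (c) whenever $f\in\ii(\Q)$ and $f\nleq d$, some consistency family for $d$ has a member containing $f$.
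\end{enumerate}
\end{theorem}
\begin{proof}
1. The Cayley map gives (a)$\Rightarrow$(b). Let $\varphi$ be an embedding as in (b). If $a\nleq d$, choose $z\in\varphi(a)\setminus\varphi(d)$. Then $\bigvee\{b\mid z\notin\varphi(b)\}$ is a ternary prime above $d$ and not above $a$, which gives (c). If (c) holds, the map $\beta$ of Corollary \ref{cor:univ} is injective and $\beta[\ii(\Q)]$ is a base, which gives (a).

\noindent 2. Clearly (a) implies (b). Let $\varphi$ be an embedding as in (b), and let $\cc$ consist of the atlases $C$ with $\bigwedge\varphi[C]\nleq\varphi(d)$. By Lemma \ref{lem:frames}.1, replacing a nonempty set $C$ of partial units by the atlas it generates does not change $\bigwedge\varphi[C]$. So the atlas generated by $f$ is in $\cc$, and CF2 follows from the frame law. CF1 is clear, so (c) holds.

Assume (c). Given a partial unit $f\nleq d$, order a corresponding family $\cc$ by reverse inclusion. Let $\alpha(a)\in RO(\cc)$ be the regularization of
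$$\{C\in\cc\mid g\leq a\text{ for some }g\in C\}.$$
By HQ1 and CF2, $\alpha$ preserves joins. Since the members of $\cc$ are atlases, $\alpha$ is a valuation. Moreover $\alpha(f)\neq0=\alpha(d)$. The product of these valuations over all such $f$ and $d$ is injective, so Corollary \ref{cor:univ}.1 gives (a).
\end{proof}

\noindent We call $\Q$ \emph{embeddable} if it satisfies the conditions of item 2. Condition 1(c) is first order. We now show that embeddability is not.

\subsection{Embeddability is not first order}\label{sec:nonelem}

A \emph{closure system} on a group $\Gamma$ will mean a family of subsets, called closed, which contains $\varnothing$, $\Gamma$ and the singletons, and is stable under arbitrary intersections, left and right translations, and inversion. Stability under translations gives $\overline A\cdot\overline B\subseteq\overline{AB}$. So the closed sets form a quotient quantale of $\p(\Gamma)$.

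The partial units of this quantale are $\varnothing$ and the singletons, which we identify with elements of $\Gamma$. It is an SGF-quantale in the sense of \cite{PR11}: it satisfies HQ1, its partial units satisfy $f=ff^*f$, and for partial units $f,g$ and $h\leq e$, $f\leq h1\vee g$ implies $f\leq hf\vee g$. The last condition holds because $h$ is $0$ or $e$. A member of a consistency family that contains the identity $1_\Gamma$ is a subgroup.

\medskip\noindent\emph{The group.} Let $V$ and $W$ be vector spaces over $\mathbb F_2$, with bases $(\xi_i)_{i\geq0}$ and $(w_{ij})_{0\leq i\leq j}$. Let $\gamma:V\times V\to W$ be the bilinear map with $\gamma(\xi_i,\xi_j)=w_{ij}$ if $i\leq j$, and $\gamma(\xi_i,\xi_j)=0$ otherwise. Let $\Gamma=V\times W$, with product
$$(v,a)(v',a')=(v+v',\,a+a'+\gamma(v,v')).$$
Let $\pi:\Gamma\to V$ be the projection. We identify $W$ with its kernel, which is central. The square of $(v,a)$ is $\gamma(v,v)$, and its commutator with $(v',a')$ is $\gamma(v,v')+\gamma(v',v)$.

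The \emph{height} of a nonzero $v\in V$ is the largest $n$ such that $\xi_n$ occurs in $v$. The \emph{height} of a nonzero $a\in W$ is the largest $n$ such that some $w_{in}$ occurs in $a$, and the \emph{index} of $a$ is the largest such $i$ for that $n$. The elements of height less than $N$, together with $0$, form finite subspaces $V_N$ and $W_N$.

\medskip\noindent\emph{The closed sets.} Let $T$ be a tree, i.e.\ a set of finite sequences of natural numbers closed under initial segments. Call $\{n_1<\dots<n_k\}$ \emph{admissible} if $k\leq1$, or if some $(t_1,\dots,t_k)\in T$ has $t_i\leq n_i$ for all $i$. Subsets of admissible sets are admissible. Call a finite set $M\subseteq W$ \emph{good} if, for each $n$, the indices of the elements of height $n$ in $M+M$ form an admissible set. Singletons are good, and so are subsets and translates of good sets.

Let $Z=\{w_{0n}\mid n\geq1\}$. Call a subset of $W$ \emph{small} if it has the form $(Z+M)\cup B$, with $M$ good and $B$ finite. Since $Z$ is linearly independent, distinct translates of $Z$ have finite intersection. Therefore
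\begin{equation}\label{eq:small}
Z+a\subseteq(Z+M)\cup B\quad\text{iff}\quad a\in M.
\end{equation}
For the same reason, the intersection of two small sets is small. In a descending chain of small sets, $M$ is eventually constant by (\ref{eq:small}), so the chain stops. Hence every nonempty family of small sets has a small intersection.

For $D\subseteq\Gamma$ let $D_v=\{a\mid(v,a)\in D\}$. Call $D$ \emph{closed} if $D=\Gamma$, or if $\pi[D]$ is finite and each $D_v$ is small or equal to $W$. Translations and inversion permute and translate the fibres, so this is a closure system. Its quantale $\Q_T$ is countable.

\begin{prop}\label{prop:tree}
$\Q_T$ is embeddable iff $T$ has an infinite branch.
\end{prop}
\begin{proof}
Suppose that $\Q_T$ is embeddable. The set $Z$ is closed and omits $1_\Gamma$, so some consistency family $\cc$ for $Z$ contains a subgroup $H_0$. Each set $\{(\xi_n,0)\mid n\geq N\}$ has closure $\Gamma$. So CF2 gives subgroups $H_0\subseteq H_1\subseteq\cdots$ in $\cc$ and numbers $n_1<n_2<\cdots$ with $(\xi_{n_k},0)\in H_k$.

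Suppose that some $\{n_1,\dots,n_k\}$ is not admissible. Taking commutators, we see that $H_{k+1}$ contains $M=\{0\}\cup\{w_{n_in_{k+1}}\mid 1\leq i\leq k\}$, which is not good. By (\ref{eq:small}), the closure of $Z+M$ is $W$, which contains $1_\Gamma$. By CF2, some subgroup in $\cc$ contains $M$ and meets $Z+M$. It then meets $Z$, contradicting CF1. So all the sets $\{n_1,\dots,n_k\}$ are admissible, and K\"onig's lemma gives an infinite branch of $T$.

Conversely, let $(t_1,t_2,\dots)$ be an infinite branch. We verify condition 2(c) of Theorem \ref{thm:all}. After a translation we may assume that $f=1_\Gamma$. So let $D$ be a closed set omitting $1_\Gamma$. Then $D_0=(Z+M)\cup B$ with $M$ good and $B$ finite, and $\pi[D]\subseteq V_{N_0}$ for some $N_0\geq1$. Let $\cc$ be the set of finite subgroups $H$ such that:
\begin{itemize}
\item[(i)] $\pi[H]$ has a basis of vectors of heights $n_1<\dots<n_k$, with $n_i\geq\max(N_0,t_i)$ for all $i$;
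\item[(ii)] $K=H\cap W$ is disjoint from $D_0$, and $M+K$ is good.
\end{itemize}
The trivial subgroup is in $\cc$. Condition (i) gives $\pi[H]\cap V_{N_0}=\{0\}$, so CF1 follows from (ii).

To prove CF2, let $H\in\cc$, and let $X\subseteq\Gamma$ be a set whose closure meets $H$. Translating $X$ by an element of $H$, we may assume that $1_\Gamma\in\overline X$. We may also assume that $1_\Gamma\notin X$. Choose $N\geq\max(N_0,t_{k+1})$ with $\pi[H]\subseteq V_N$ and $M\cup B\cup K\subseteq W_N$. Adding an element of $W_N$ to an element of height at least $N$ changes neither its height nor its index.

\emph{Case 1: $\pi[X]$ is finite.} By (ii), $D_0+K$ is small and omits $0$. If $X_0\setminus(D_0+K)$ were finite, then $(D_0+K)\cup X_0$ would be small. Together with the full fibres over $\pi[X]\setminus\{0\}$, it would form a closed set containing $X$ and omitting $1_\Gamma$. So there is some $a\in X_0\setminus(D_0+K)$ of height $n\geq N$.

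Let $H'$ be generated by $H$ and $a$. Then $\pi[H']=\pi[H]$, and $K'=H'\cap W=K\cup(K+a)$ is disjoint from $D_0$. The elements of $M+M+K'$ outside $M+M+K\subseteq W_N$ have height $n$ and the same index as $a$. So $M+K'$ is good, and $H'\in\cc$.

\emph{Case 2: $\pi[X]$ is infinite.} Choose $x\in X$ such that $v=\pi(x)$ has height $n\geq N$, and let $H'$ be generated by $H$ and $x$. Then (i) holds for $H'$, with $n_{k+1}=n$. The group $H'$ contains the central subgroup
$$J=\{\lambda\gamma(v,v)+\gamma(v',v)+\gamma(v,v')\mid\lambda\in\mathbb F_2,\ v'\in\pi[H]\}.$$
Modulo $J$, the element $x$ has order two and commutes with $H$. So $H'=HJ\cup HJx$ is finite, and $K'=H'\cap W=K+J$.

In the displayed element of $J$, the coefficient of $w_{in}$ is the coefficient of $\xi_i$ in $\lambda v+v'$. Hence every nonzero element of $J$ has height $n$ and has its index in the admissible set $\{n_1,\dots,n_{k+1}\}$. Since $M+M+K\subseteq W_N$, it follows that $M+K'$ is good. Finally, the elements of $K'\setminus K$ have height $n$ and positive index, whereas the elements of $D_0$ of height $n$ have index $0$. So $K'$ is disjoint from $D_0$, and $H'\in\cc$.

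In both cases $H'$ contains $H$ and meets $X$.
\end{proof}

\begin{theorem}\label{thm:nonelem}
There is no set $\Sigma$ of first order sentences in the language $\{\vee,\wedge,\cdot,{}^*,0,1,e\}$ such that a countable SGF-quantale is embeddable iff it satisfies $\Sigma$.
\end{theorem}
\begin{proof}
The trees form a closed subspace of the Cantor space of all sets of finite sequences. Every $\Q_T$ is a subset of one fixed countable set, namely the family of closed sets for the full tree. For each member $D$ of this set, whether $D\in\Q_T$ depends on finitely many coordinates of $T$.

Meets, involution and constants do not depend on $T$. The join and the product of $D$ and $D'$ are the least members of $\Q_T$ containing $D\cup D'$ and $DD'$ respectively. So each instance of the graph of an operation is a Borel condition on $T$. Quantifiers correspond to countable unions and intersections. By induction on formulas, $\{T\mid\Q_T\models\sigma\}$ is Borel for every sentence $\sigma$.

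Since $\Sigma$ is countable, $\{T\mid\Q_T\models\Sigma\}$ is Borel too. But the set of trees with an infinite branch is not Borel \cite[Theorem 27.1]{Ke95}. Now apply Proposition \ref{prop:tree}.
\end{proof}

\noindent The same proof excludes a sentence with countable conjunctions and disjunctions.

\section{Comparison with the \'etale and the point-set settings}

If $\g$ is a localic \'etale groupoid, then $(\g,\ii(\oo(\g)))$ is a localic pair with quantale $\oo(\g)$, and it is trivially tight. By Fact \ref{fact}.2, the H-quantales that are frames are exactly the inverse quantal frames. So the restriction of Theorem \ref{thm:main} to frames is the whole correspondence of \cite{Re07}, including its non spatial part.

The next proposition shows that the correspondence of \cite{PR11} is a restriction of Theorem \ref{thm:spatial}. In particular, every spatial SGF-quantale is an H-quantale. As usual, sober spaces are $T_0$.

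\begin{prop}
A set pair that satisfies SB4 and has a sober space of units is a sober pair.
\end{prop}
\begin{proof}
Let $\Q=\Q(\g,\s)$, and identify $\Q_e$ with the topology of $G_0$. Condition SB4 gives the following:
\begin{itemize}
\item[($\ast$)] if $f,g\in\s$ and $x\in f\cap g$, there are $h,h'\in\Q_e$ such that $\dd(x)\in h\setminus h'$ and $hf\subseteq h'1\cup g$.
\end{itemize}
Let $a,b>m_x$. Choose $f\leq a$ and $g\leq b$ in $\s$ containing $x$, and apply ($\ast$). Since $h'1\leq m_x$, we get $x\in hf\leq a\wedge b$. So $m_x$ is irreducible.

If $m_x=m_y$, then $x$ and $y$ lie in the same sets $h1$, so $\dd(x)=\dd(y)$. They also lie in a common member of $\s$, so $x=y$.

Let $m$ be irreducible, hence a ternary prime, and let $\alpha$ be its two-valued valuation. By Lemma \ref{lem:val}.1, $h\mapsto\alpha(h1)$ is a frame homomorphism on $\Q_e$. So there is $p\in G_0$ such that $p\in h$ iff $h1\nleq m$. Let $f\in\s$ with $f\nleq m$. Then $ff^*1\nleq m$, so $f$ contains a unique arrow $f(p)$ with domain $p$.

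We claim that $f(p)\notin m$. Otherwise $f(p)\in g$ for some $g\leq m$ in $\s$, and ($\ast$) gives $hf\leq m$ for some open $h$ containing $p$. This contradicts Lemma \ref{lem:val}.1.

If also $g\in\s$ and $g\nleq m$, irreducibility gives $k\in\s$ with $k\nleq m$ and $k\subseteq(f\cup m)\cap(g\cup m)$. Since $k(p)\notin m$, we get $f(p)=k(p)=g(p)$. So $x=f(p)$ belongs to exactly those members of $\s$ that are not below $m$, i.e.\ $m=m_x$.
\end{proof}

\noindent Like the two correspondences it extends, ours concerns objects and isomorphisms only. It does not cover the non unital quantales of \cite{PrRe12}.

\section{Examples}

\subsection{Finite and sober, with units not $T_0$}

Let $\Gamma$ be the Klein four-group, and $K_1,K_2,K_3$ its subgroups of order two. Let $\g$ be the disjoint union of the three groups $\Gamma/K_i$. Let $\s$ consist of $\varnothing$ and the four sets $\{gK_1,gK_2,gK_3\}$, for $g\in\Gamma$. The union of two of these four sets omits exactly one arrow, and the union of three is $G_1$. So $\Q(\g,\s)$ has twelve elements, and its irreducibles are the complements of the six arrows. Hence the pair is sober.

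The space $G_0$ consists of three points with the indiscrete topology. By \cite{PR11}, a spatial SGF-quantale with exactly two elements below $e$ is the powerset of a group. So this H-quantale is not a spatial SGF-quantale.

\subsection{Localic and not \'etale}

Let $\mathcal H$ be any localic groupoid whose units form a locally closed sublocale of $H_1$; this holds for instance when $H_1$ is regular. A local bisection is a section $s$ of $\dd$ over an open sublocale of $H_0$, such that $\rr s$ is an open embedding. We identify it with its image. Let $\s$ be a set of local bisections which is closed under product and inverse and contains all open sublocales of the units. Then \emph{the joins of members of $\s$, taken among the sublocales of $H_1$, form an H-quantale $\Q$.}

Indeed, left or right multiplication by $f\in\s$ is an isomorphism between open sublocales of $H_1$, and intersection with an open sublocale preserves joins. So $(\bigvee f_i)(\bigvee g_j)=\bigvee f_ig_j$ is well defined, and $\Q$ is a quantale satisfying HQ1. Each $f\in\s$ is a translate of an open part of the units, so it is locally closed.

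The joins of locally closed sublocales of a locale form a complete Boolean algebra (cf.\ \cite{Ar22}). Let $F$ be its part below $\bigvee\s$. Since $f\cap g\cap k\subseteq fg^*k$, the inclusion $\Q\to F$ is a valuation, and HQ2 follows from Lemma \ref{lem:env}.1. A nonzero element of $F$ contains a nonzero locally closed sublocale of some $f\in\s$. Such a sublocale has the form $hf\wedge\neg(h'f)$, with $h$ and $h'$ open in the units. So HQ3 follows from Lemma \ref{lem:env}.4 and Theorem \ref{thm:env}.1.

\subsection{SGF and not H}

The following SGF-quantales come from closure systems as in Subsection \ref{sec:nonelem}.

\smallskip\noindent 1. On $\mathbb Z/3$, take only the empty set, the singletons and the whole group. HQ2 fails for $a=c=\{0\}$, $b=\{1\}$ and $d=\{2\}$. So this five-element quantale is not embeddable. Thus a pointfree correspondence cannot be obtained just by omitting the spatiality axioms of \cite{PR11}.

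\smallskip\noindent 2. The closed subsets of $\mathbb R$ satisfy HQ2, because they form a distributive lattice and satisfy SG. A consistency family for $d=\{x\mid|x|\geq1\}$ with a member containing $0$ would, by CF2, contain a nontrivial subgroup. Every such subgroup meets $d$, so this quantale is not embeddable. Thus HQ3 cannot be omitted from Theorem \ref{thm:main}, even if tightness is omitted as well.

\smallskip\noindent 3. The subsets of $\mathbb Z$ that are closed in the profinite topology are intersections of complements of cosets of finite index, and these complements are ternary primes. So they form the quantale of a set pair. However, $\{\{0\},\{n\}\}\vdash\varnothing$ for every $n\neq0$, while $\bigvee_{n\neq0}\{n\}=\mathbb Z$. So HQ3 fails, and no tight pair has this quantale.

\end{document}
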